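\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ps}{\mathcal{P}}
\newcommand{\we}{\mathtt{we}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cyc}{cyc}

\title{Fixed-Parameter Tractability of Colored Disjoint Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fomin, Golovach, Korhonen, Simonov, and Stamoulis [SODA 2023] showed how to find, in randomized time $2^{k+p}n^{\Oh(1)}$, a shortest system of $p$ disjoint paths from $S$ to $T$ that contains at least $k$ colors. Their algorithm has no control over which source is joined to which sink. They asked whether the problem stays fixed-parameter tractable when the pairs are prescribed, and left this open even for two pairs.

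We answer the question in two ways. First, we strengthen their theorem: in randomized time $2^k n^{\Oh(1)}$ and polynomial space, one can also prescribe the sign of the permutation defined by the paths. For $p=2$ the sign determines the pairing, so we find two disjoint paths with prescribed ends, at least $k$ colors, and minimum total length. The result extends to weighted matroids represented in characteristic~$2$. Second, for any number $p$ of prescribed pairs, we find disjoint paths with at least $k$ colors in deterministic time $f(k,p)\,n^{\Oh(1)}$.
\end{abstract}

\section{Introduction}

Algebraic cancellation is the main tool for finding a path of unbounded length that must collect a few special vertices. Bj\"orklund, Husfeldt, and Taslaman~\cite{BHT} used it for cycles through specified vertices, and Fomin, Golovach, Korhonen, Simonov, and Stamoulis~\cite{FGKSS} extended it to colors and to several paths. With several paths, however, the method has a blind spot.

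To see it, compare two problems on a graph\footnote{All graphs are undirected and simple, and disjoint means vertex-disjoint.} with terminals $s_1,s_2,t_1,t_2$. The first asks for two disjoint paths from $\{s_1,s_2\}$ to $\{t_1,t_2\}$. The second also insists that $s_1$ be joined to $t_1$. In the first problem, two intersecting walks cancel against the two walks obtained by exchanging their suffixes. The exchange alters the pairing, so it is not available in the second problem. For this reason the colored version of the second problem was left open in~\cite[Section~7]{FGKSS}, together with its extension to more pairs.

We use the terminology of~\cite{FGKSS}. An \emph{$(S,T)$-linkage of order $p$} is a set $\ps$ of $p$ disjoint paths from $S$ to $T$. Its \emph{length} is $|V(\ps)|$. Given a coloring $c\colon V(G)\to[n]$, not necessarily proper, $\ps$ is \emph{$k$-colored} if $|c(V(\ps))|\ge k$. The main theorem of~\cite{FGKSS} finds a shortest $k$-colored $(S,T)$-linkage of order $p$ in randomized time $2^{k+p}n^{\Oh(1)}$. Eiben, Koana, and Wahlstr\"om~\cite{EKW} later obtained time $2^k n^{\Oh(1)}$ and polynomial space, also for matroids represented in characteristic~$2$. The pairing is free in both results.

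Suppose that $S=\{s_1,\dots,s_p\}$ and $T=\{t_1,\dots,t_p\}$ consist of $2p$ distinct \emph{terminals}. An $(S,T)$-linkage of order $p$ then joins each $s_i$ to $t_{\pi(i)}$ for some permutation $\pi$ of $[p]$. We call the sign of $\pi$ the \emph{sign} of the linkage.

\begin{theorem}\label{thm:sign}
Given an $n$-vertex graph $G$, a coloring $c$, distinct terminals $s_1,\dots,s_p,t_1,\dots,t_p$, an integer $k$, and $\varepsilon\in\{+1,-1\}$, one can find a shortest $k$-colored $(S,T)$-linkage of order $p$ and sign $\varepsilon$, or report that none exists, in randomized time $2^k n^{\Oh(1)}$ and polynomial space.
\end{theorem}

Theorem~\ref{thm:sign} contains the main theorem of~\cite{FGKSS}. Given arbitrary sets $S$ and $T$, add $p$ new sources adjacent to all of $S$ and $p$ new sinks adjacent to all of $T$. Give them one new color, increase $k$ by one, and take the better of the two signs.

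For $p\ge3$ the sign no longer determines the pairing. Our second theorem prescribes the whole pairing, for any number of pairs.

\begin{theorem}\label{thm:pairs}
For all $k$ and $p$ there is a deterministic algorithm that, given an $n$-vertex graph $G$, a coloring $c$, and distinct terminals $s_1,\dots,s_p,t_1,\dots,t_p$, finds disjoint paths $P_1,\dots,P_p$ such that $P_i$ joins $s_i$ to $t_i$ and their union contains at least $k$ colors, or reports that none exist. It runs in time $f(k,p)\,n^{\Oh(1)}$, where the exponent of $n$ is an absolute constant.
\end{theorem}

Theorem~\ref{thm:pairs} extends the fixed-parameter tractability of \textsc{Disjoint Paths}~\cite{RS} to colored graphs. For graph classes excluding a minor or a topological minor, it follows from the model-checking theorems of~\cite{GST,SSSTV}. Our contribution is to remove the restriction on the graph.

The theorem has two limitations. It does not minimize the length, which is unavoidable unless $\mathrm{FPT}=\mathrm{W}[1]$ (Section~\ref{sec:hard}). It also uses a non-constructive theorem of~\cite{LRSZ}. Thus it is non-uniform: we get one algorithm for each pair $(k,p)$ and no explicit bound on $f$.

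\subsection{Applications of Theorem~\ref{thm:sign}}

\noindent\emph{Two disjoint paths.}
Take $p=2$ and $\varepsilon=+1$. In time $2^k n^{\Oh(1)}$ we obtain disjoint $(s_1,t_1)$- and $(s_2,t_2)$-paths that contain at least $k$ colors and have minimum total length. The case $k=1$ is the theorem of Bj\"orklund and Husfeldt~\cite{BH} on shortest two disjoint paths.

\medskip\noindent\emph{Long paths and specified vertices.}
If all vertices have different colors, we get the shortest such pair of paths among those with at least $k$ vertices. Next, let $W$ be a set of non-terminals. Give its vertices distinct colors, give all other vertices one further color, and put $k=|W|+1$. This yields, in time $2^{|W|}n^{\Oh(1)}$, shortest two disjoint paths that together visit $W$. It is a common generalization of~\cite{BH} and~\cite{BHT}.

\medskip\noindent\emph{Weighted frameworks.}
As in~\cite{FGKSS}, a \emph{weighted framework} $(G,M,\we)$ consists of a graph, a matroid on its vertices, and positive integer vertex weights. A linkage is \emph{$(k,w)$-ranked} if its vertices include an independent set of size $k$ and total weight $w$. We prove Theorem~\ref{thm:sign} in the following form.

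\begin{theorem}\label{thm:frame}
Let $(G,M,\we)$ be a weighted framework in which $M$ is given by a matrix $B$, of bit size $\|B\|$, over a finite field of characteristic~$2$. Given $2p$ distinct terminals, positive integers $k,w$, and a sign $\varepsilon$, one can find a shortest $(k,w)$-ranked $(S,T)$-linkage of order $p$ and sign $\varepsilon$, or report that none exists. The algorithm takes time $2^k(\|B\|nw)^{\Oh(1)}$ and space $(\|B\|nw)^{\Oh(1)}$, and is correct with probability at least $9/10$.
\end{theorem}

For Theorem~\ref{thm:sign}, let the column of $v$ be the $c(v)$-th unit vector over $\mathrm{GF}(2)$, set all weights to $1$, and put $w=k$.

\medskip\noindent\emph{Organization of the paper.}
Section~\ref{sec:outline} explains the ideas and their origins, and Section~\ref{sec:prelim} states the results we cite. Section~\ref{sec:rand} proves Theorem~\ref{thm:frame}, and Section~\ref{sec:det} proves Theorem~\ref{thm:pairs}. Section~\ref{sec:concl} lists what remains open.

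\section{Techniques and outline}\label{sec:outline}

\subsection{Outline of Theorem~\ref{thm:sign}}

Following~\cite{Wah,EKW}, we add arcs from $t_i$ to $s_i$ and view a linkage as part of a permutation $\sigma$ of $V(G)$. In characteristic~$2$ a determinant sums over these permutations, and every terminal-free cycle of length at least three cancels against its reversal.

The signs of the permutations are lost in characteristic~$2$. We recover them from the number of inversions, which is a quadratic polynomial in the events $\sigma(u)=v$. Hence the sum over the odd permutations is a sum of polynomially many determinants. This is an elementary form of Valiant's computation of the permanent modulo~$4$~\cite{Val}, which underlies the path and cycle algorithms of~\cite{BH,HN,BHK}.

The sign of $\sigma$ is not yet the sign of the linkage. It also depends on the lengths of the paths and on the terminal-free cycles of length two, which do not cancel. Both effects can be corrected by further terms of degree at most two. We then impose the colors with the odd sieve of~\cite{EKW}.

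\subsection{Outline of Theorem~\ref{thm:pairs}}

By~\cite{LRSZ} we may assume that every small separation has a small side. If the graph has no large clique minor, the theorem of~\cite{SSSTV} applies. Otherwise we use the rerouting lemma of Robertson and Seymour, as in~\cite{GKMW,SSSTV}, to show that all vertices of high degree can be made pairwise adjacent without changing the answer.

The resulting graph may be dense, but a shortest solution now contains only $\Oh(k+p)$ vertices of high degree. We separate them by color-coding~\cite{AYZ} and contract each class of high-degree vertices to one vertex. The contraction creates no false solutions, because the classes are cliques and a path uses only two edges at each vertex. It leaves a bounded number of vertices of high degree, so~\cite{SSSTV} applies again.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions and preliminary results}

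We write $[p]=\{1,\dots,p\}$. A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. The graph is \emph{$(q,m)$-unbreakable} if every separation of order at most $m$ has $|A\setminus B|\le q$ or $|B\setminus A|\le q$. The \emph{branch sets} of a $K_t$ minor are $t$ disjoint connected vertex sets with an edge between every two of them.

\begin{proposition}[\cite{Sch,Zip}]\label{prop:sz}
A non-zero polynomial of total degree $d$ over a finite field $\mathbb K$ vanishes at a uniformly random point with probability at most $d/|\mathbb K|$.
\end{proposition}

\begin{proposition}[\cite{NSS}]\label{prop:hash}
In time $2^{\Oh(m)}n\log n$ one can construct $2^{\Oh(m)}\log n$ maps $[n]\to[m]$ such that every set of at most $m$ elements is mapped injectively by one of them.
\end{proposition}

The next three results are needed only in Section~\ref{sec:det}. An \emph{annotated graph} is a graph with a fixed number of distinguished vertices and vertex sets.

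\begin{proposition}[\cite{LRSZ}]\label{prop:unbr}
Let $\psi$ be a monadic second-order sentence on annotated graphs, with quantification over vertex sets and edge sets. For every $m$ there is a $q$ with the following property. If $\psi$ can be decided in time $\Oh(n^d)$ on $(q,m)$-unbreakable inputs, where $d>4$, then it can be decided in time $\Oh(n^d)$ on all inputs.
\end{proposition}

\emph{Disjoint-paths logic} is first-order logic with additional predicates stating that given pairs of vertices are joined by disjoint paths. Paths with one vertex are allowed.

\begin{proposition}[\cite{SSSTV}]\label{prop:logic}
For every $h$, every fixed sentence of disjoint-paths logic can be decided in time $\Oh(n^3)$ on annotated graphs that contain no subdivision of $K_h$.
\end{proposition}

The version with annotations follows from the one without. Attach at least two leaves to every vertex, and let their number encode the annotation of that vertex.

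\begin{proposition}[{\cite[Section~5]{RS}}]\label{prop:clique}
Let $Z\subseteq V(G)$, and fix the branch sets of a $K_t$ minor of $G$ with $t\ge 2|Z|$. Suppose that no separation $(A,B)$ of order less than $|Z|$ has $Z\subseteq A$ and a branch set inside $B\setminus A$. Then for every partition $Z_1,\dots,Z_r$ of $Z$ there are disjoint connected subgraphs $C_1,\dots,C_r$ of $G$ with $V(C_i)\cap Z=Z_i$.
\end{proposition}

We also use that, for fixed $t$, the presence of a $K_t$ minor can be tested in time $\Oh(n^3)$~\cite{RS}.

\subsection{Hardness results}\label{sec:hard}

It is $\mathrm W[1]$-hard, with parameter $p$, to decide whether $p$ prescribed pairs can be joined by disjoint shortest paths~\cite{Loc}. The minimum total length answers this question. So length minimization cannot be expected in Theorem~\ref{thm:pairs}, even for $k=1$.

By~\cite[Proposition~2]{FGKSS}, lowering the base $2$ in Theorem~\ref{thm:sign} would lower it for \textsc{Set Cover} with sets of arbitrary size. The recent refutations of the Set Cover Conjecture~\cite{CMZ,KKN} concern small sets, and we know of no such improvement for the general problem.

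\section{Randomized algorithm for signed linkages}\label{sec:rand}

In this section we prove Theorem~\ref{thm:frame}. Here a \emph{linkage} is always an $(S,T)$-linkage of order $p$. Every terminal is an end of one of its paths, and every path has an edge. Therefore a linkage is determined by its edge set, and its length is $|E(\ps)|+p$.

\subsection{A polynomial for each sign}

Take a variable $x_e$ for each edge, and define over $\mathrm{GF}(2)$
\[
F_\varepsilon=\sum_{\ps\text{ of sign }\varepsilon}\ \sum_{N}\ \prod_{e\in E(\ps)}x_e\prod_{e\in N}x_e^2 ,
\]
where $N$ ranges over all matchings of $G-V(\ps)$, including the empty one. The degree of $F_\varepsilon$ is at most $n$.

\begin{lemma}\label{lem:eval}
Over any field of characteristic $2$, the polynomials $F_{+1}$ and $F_{-1}$ can be evaluated with $n^{\Oh(1)}$ field operations.
\end{lemma}

\begin{proof}
Fix a linear order on $V=V(G)$. Define a $V\times V$ matrix $A$ by
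\[
A_{uv}=\begin{cases}
x_{uv}&\text{if } uv\in E(G),\ u\notin T,\ v\notin S,\\
1&\text{if } u=v\notin S\cup T,\\
1&\text{if } (u,v)=(t_i,s_i)\text{ for some } i,\\
0&\text{otherwise.}
\end{cases}
\]
For a permutation $\sigma$ of $V$ let $A_\sigma=\prod_v A_{v\sigma(v)}$. Call $\sigma$ \emph{admissible} if $A_\sigma\ne0$.

An admissible $\sigma$ maps each $t_i$ to $s_i$. Following $\sigma$ from each $s_i$ to the first vertex of $T$ gives a linkage $\ps$; let $\pi$ be its permutation. The cycles of $\sigma$ that contain terminals cover exactly $V(\ps)$, and their number is the number $\cyc(\pi)$ of cycles of $\pi$. Every other cycle of $\sigma$ is a fixed point, a transposition along an edge, or an oriented cycle of $G-V(\ps)$ of length at least three. Call cycles of the last kind \emph{long}. Let $d(\sigma)$ be the number of terminal-free transpositions and $\lambda(\sigma)$ the number of long cycles.

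The admissible permutations with $\lambda(\sigma)=0$ correspond bijectively to the pairs $(\ps,N)$, where $\ps$ is a linkage and $N$ is a matching of $G-V(\ps)$. For these, $A_\sigma$ is the monomial of $(\ps,N)$ in the definition of $F_\varepsilon$.

Let $\mu(\sigma)$ be the number of vertices $v\notin T$ with $\sigma(v)\ne v$. Let $\inv(\sigma)$ be the number of inversions of $\sigma$, and put
\[
\kappa(\sigma)=\inv(\sigma)+\mu(\sigma)+d(\sigma).
\]
The parity of a permutation is that of the number of moved points minus the number of non-trivial cycles. An admissible $\sigma$ moves $p+\mu(\sigma)$ points and has $\cyc(\pi)+d(\sigma)+\lambda(\sigma)$ non-trivial cycles. Hence
\begin{equation}\label{eq:kappa}
\kappa(\sigma)\equiv p-\cyc(\pi)+\lambda(\sigma)\equiv\inv(\pi)+\lambda(\sigma)\pmod 2 .
\end{equation}

If $\lambda(\sigma)>0$, reverse the long cycle through the least vertex that lies on a long cycle. This is a fixed-point-free involution on the admissible permutations with $\lambda(\sigma)>0$. It preserves $A_\sigma$, because $A$ is symmetric on the non-terminals. It also preserves $\pi$ and $\lambda$, and so by~\eqref{eq:kappa} it preserves the parity of $\kappa$. These permutations therefore cancel in both $\sum_\sigma A_\sigma$ and $\sum_\sigma\kappa(\sigma)A_\sigma$. For the remaining ones, \eqref{eq:kappa} says that $\kappa(\sigma)$ is odd exactly when the linkage has sign $-1$. Thus
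\[
F_{+1}+F_{-1}=\det A,\qquad F_{-1}=\sum_{\sigma\text{ admissible}}\kappa(\sigma)A_\sigma .
\]

To evaluate the last sum, write $\mathbf 1[\cdot]$ for an indicator and expand
\begin{align*}
\kappa(\sigma)={}&\sum_{u<v}\ \sum_{a>b}\mathbf 1[\sigma(u)=a,\ \sigma(v)=b]
+\sum_{u\notin T}\ \sum_{a\ne u}\mathbf 1[\sigma(u)=a]\\
&+\sum_{\substack{u<v\\ u,v\notin S\cup T}}\mathbf 1[\sigma(u)=v,\ \sigma(v)=u].
\end{align*}
Each of these $\Oh(n^4)$ indicators prescribes the entry used in one or two rows. In characteristic~$2$, the sum of $A_\sigma$ over the permutations that satisfy it is the determinant of $A$ after the other entries of those rows are set to zero.
\end{proof}

\subsection{Algorithm}

We now apply the odd sieve of~\cite{EKW}, with extra variables for length and weight. We may assume that $k\le n$. We may also replace every weight larger than $w$ by $w+1$.

\medskip\noindent\emph{Definition of the polynomial.}
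Suppose that $B$ has $r$ rows, and let $R$ be a $k\times r$ matrix of new variables. An \emph{incidence} is a pair $(e,v)$ in which $v$ is an end of the edge $e$. Take further variables $z,\omega,y_1,\dots,y_k$, and a variable $b_{e,v}$ for each incidence. Put
\[
L_{e,v}=b_{e,v}\,\omega^{\we(v)}\sum_{j=1}^k(RB)_{j,v}\,y_j .
\]
Let $\widehat F$ be obtained from $F_\varepsilon$ by substituting, for every edge $e=uv$,
\[
x_e\ \longleftarrow\ z\,x_e\,(1+L_{e,u})(1+L_{e,v}).
\]
For $\ell\in[n]$, let $f_\ell$ be the coefficient of $z^\ell\omega^w y_1\cdots y_k$ in $\widehat F$. It is a polynomial in the variables $x$, $b$, and $R$.

\medskip\noindent\emph{The test.}
Choose an extension $\mathbb K$ of the given field with at least $30n^3w$ elements. Assign independent uniformly random values from $\mathbb K$ to $x$, $b$, and $R$. Return the least $\ell$ for which the value of $f_\ell$ is non-zero, or $\infty$ if there is none.

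\begin{lemma}\label{lem:time}
The test takes time $2^k(\|B\|nw)^{\Oh(1)}$ and space $(\|B\|nw)^{\Oh(1)}$.
\end{lemma}

\begin{proof}
Let $\tau$ be a new variable. For $J\subseteq[k]$, obtain $\widehat F_J$ from $\widehat F$ by setting $y_j=\tau$ for $j\in J$ and $y_j=0$ otherwise. A monomial that involves exactly $i$ of the variables $y_j$ survives for $2^{k-i}$ sets $J$. It therefore cancels in $\sum_J\widehat F_J$ unless $i=k$. The only monomial of degree $k$ that involves all the $y_j$ is $y_1\cdots y_k$. So $f_\ell$ is the coefficient of $z^\ell\omega^w\tau^k$ in $\sum_J\widehat F_J$.

Once the random values are fixed, $\widehat F_J$ is a polynomial in $z,\tau,\omega$ of degrees at most $n$, $2n$, and $2n(w+1)$, respectively. We recover it by interpolation, using Lemma~\ref{lem:eval} for each evaluation. The sets $J$ are processed one at a time.
\end{proof}

\subsection{Correctness}

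Call a $(k,w)$-ranked linkage of sign $\varepsilon$ \emph{feasible}. Let $\ell^*$ be the least number of edges in a feasible linkage, with $\ell^*=\infty$ if there is none.

\begin{lemma}\label{lem:correct}
We have $f_\ell=0$ for all $\ell<\ell^*$. If $\ell^*$ is finite, then $f_{\ell^*}$ is non-zero and has degree at most $3n$.
\end{lemma}

\begin{proof}
In characteristic $2$ we have $(1+L_{e,v})^2=1+L_{e,v}^2$, and every monomial of $L_{e,v}^2$ is divisible by some $y_j^2$. Hence the edges of the matching $N$ supply none of the variables in the monomial $y_1\cdots y_k$. That monomial arises by choosing the summand $L_{e,v}$ at exactly $k$ incidences with $e\in E(\ps)$.

For a set $I$ of $k$ incidences, let $B_I$ be the $r\times k$ matrix that has the column of $v$ for each $(e,v)\in I$. The coefficient of $y_1\cdots y_k$ in $\prod_{(e,v)\in I}\sum_j(RB)_{j,v}y_j$ is the permanent of $RB_I$, which equals its determinant. Therefore
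\begin{equation}\label{eq:f}
f_\ell=\sum_{(\ps,N,I)}\det(RB_I)\prod_{e\in E(\ps)}x_e\prod_{e\in N}x_e^2\prod_{(e,v)\in I}b_{e,v}.
\end{equation}
In this sum $\ps$ is a linkage of sign $\varepsilon$, and $N$ is a matching of $G-V(\ps)$ with $|E(\ps)|+2|N|=\ell$. The set $I$ consists of $k$ incidences on $\ps$ with $\sum_{(e,v)\in I}\we(v)=w$.

Different triples have different monomials in $x$ and $b$, so they cannot cancel. If the columns of $B_I$ are dependent, then $\det(RB_I)=0$. Otherwise $B_I$ has a left inverse, and substituting it for $R$ shows that $\det(RB_I)$ is a non-zero polynomial.

A non-zero term of~\eqref{eq:f} thus gives $k$ distinct independent vertices of total weight $w$ on $\ps$. Then $\ps$ is feasible and $\ell^*\le|E(\ps)|\le\ell$. Conversely, take a feasible linkage with $\ell^*$ edges and an independent set witnessing its feasibility. Choose one incidence on the linkage at each vertex of this set, and take $N=\emptyset$. This gives a non-zero term of $f_{\ell^*}$. Finally, every term of~\eqref{eq:f} has degree $\ell+2k\le3n$.
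\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
By Lemma~\ref{lem:correct} and Proposition~\ref{prop:sz}, the test returns $\ell^*$ except with probability at most $3n/|\mathbb K|\le1/(10n^2)$. If it returns a finite value, go through the edges, and delete an edge whenever a fresh test without it returns the same value. At most $n^2$ tests are run, so all are correct with probability at least $9/10$. In that case the remaining graph contains a feasible linkage with $\ell^*$ edges, and every remaining edge belongs to it. Lemma~\ref{lem:time} gives the bounds on time and space.
\end{proof}

\section{Deterministic algorithm for colored disjoint paths}\label{sec:det}

We derive Theorem~\ref{thm:pairs} from a slightly more general statement. Fix $k$, $p$, and a map $\alpha\colon[k]\to[p]$. An \emph{instance} is a graph $G$ with distinct terminals $s_1,\dots,s_p,t_1,\dots,t_p$ and sets $X_1,\dots,X_k\subseteq V(G)$. A \emph{solution} consists of disjoint paths $P_1,\dots,P_p$ such that $P_i$ joins $s_i$ to $t_i$ and $P_{\alpha(j)}$ meets $X_j$ for every $j$.

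\begin{theorem}\label{thm:sets}
For fixed $k$, $p$, and $\alpha$, the existence of a solution can be decided deterministically in time $\Oh(n^5)$.
\end{theorem}

Given a solution, choose one vertex of $V(P_{\alpha(j)})\cap X_j$ for each $j$, and call it a \emph{witness}. Witnesses may coincide with each other or with terminals. They cut the solution into at most $p+k$ subpaths, called \emph{pieces}.

\begin{lemma}\label{lem:sparse}
For fixed $h$, the existence of a solution can be decided in time $\Oh(n^3)$ on graphs with no subdivision of $K_h$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:logic} it suffices to give a sentence of disjoint-paths logic. Quantify the witnesses existentially, requiring the $j$-th to lie in $X_j$. Take a disjunction over the equalities among witnesses and terminals that are consistent with $\alpha$, and over the orders of the witnesses on each path.

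In one disjunct, $P_i$ must visit distinct vertices $s_i=v_0,v_1,\dots,v_r=t_i$ in this order. Quantify a neighbor $v_j'$ of $v_j$ for each $0<j<r$. Then ask for disjoint paths joining the pairs $(v_0,v_1),(v_1',v_2),\dots,(v_{r-1}',v_r)$, for all $i$ at once.
\end{proof}

Put $m=2(p+k)$. The existence of a solution is a monadic second-order property, since one can quantify over the edge sets of the paths. Let $q$ be the constant given by Proposition~\ref{prop:unbr} for this property and this $m$. Define
\[
t=q+3m,\qquad D=\{v\in V(G):\deg_G(v)>q+m\},
\]
and obtain $G^+$ from $G$ by making $D$ a clique.

\begin{lemma}\label{lem:complete}
Suppose that $G$ is $(q,m)$-unbreakable and has a $K_t$ minor. Then $G$ has a solution if and only if $G^+$ has one.
\end{lemma}

\begin{proof}
Every solution in $G$ is a solution in $G^+$. For the converse, take a solution in $G^+$, and let $W$ be the set of its non-terminal witnesses.

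\medskip\noindent\emph{Splitting the witnesses.}
Add a new vertex $v'$ for each $v\in W$. Let $\rho$ map $v'$ to $v$ and fix $V(G)$. On the enlarged vertex set define a graph $H$ by joining $a$ and $b$ whenever $\rho(a)\rho(b)\in E(G)$. Define $H^+$ from $G^+$ in the same way. Note that $G$ is an induced subgraph of $H$.

For each $v\in W$, let the piece following $v$ start at $v'$ instead. The pieces become a family $\mathcal Q$ of disjoint paths in $H^+$. The set $Y$ of their ends consists of the terminals and both copies of each vertex of $W$, so $|Y|\le m$. It suffices to join the same pairs of ends by disjoint paths in $H$. Indeed, $\rho$ identifies only the ends of consecutive pieces, so it glues such paths into a solution in $G$ with the same witnesses.

\medskip\noindent\emph{Separating the ends from the clique minor.}
Fix the branch sets of a $K_t$ minor of $G$. Call a separation $(A,B)$ of $H$ \emph{good} if $Y\subseteq A$ and some branch set lies in $B\setminus A$. The separation $(Y,V(H))$ is good because $t>m$. Choose a good separation $(A,B)$ of minimum order and put $Z=A\cap B$. Then $|Z|\le m$.

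At least $t-m=q+2m$ branch sets avoid $Z$. They are connected and pairwise adjacent, so they all lie in $B\setminus A$. Restricting $(A,B)$ to $V(G)$ and using unbreakability, we obtain
\[
|(A\setminus B)\cap V(G)|\le q,\qquad\text{and so}\qquad |A\cap V(G)|\le q+m .
\]
A vertex $a\in A\setminus B$ has $\deg_G(\rho(a))$ neighbors in $V(G)$ in the graph $H$, and they all lie in $A$. Hence $\rho(a)\notin D$. It follows that
\begin{equation}\label{eq:old}
\text{every edge of $H^+$ with an end in $A\setminus B$ is an edge of $H$.}
\end{equation}
In particular, $(A,B)$ is also a separation of $H^+$.

We claim that Proposition~\ref{prop:clique} applies to $H[B]$, the set $Z$, and the branch sets avoiding $Z$. There are at least $2m\ge2|Z|$ such branch sets. Suppose that a separation $(A',B')$ of $H[B]$ has order less than $|Z|$, with $Z\subseteq A'$ and one of these branch sets in $B'\setminus A'$. Then $(A\cup A',B')$ is a good separation of $H$ of order $|A'\cap B'|<|Z|$. This contradicts the choice of $(A,B)$.

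\medskip\noindent\emph{Rerouting.}
For each $Q\in\mathcal Q$ that meets $B$, let $a_Q$ and $b_Q$ be its first and last vertices in $B$, possibly equal. Both lie in $Z$, because the ends of $Q$ lie in $A$. Partition $Z$ into the sets $\{a_Q,b_Q\}$ and singletons. Proposition~\ref{prop:clique} gives disjoint paths in $H[B]$ joining each $a_Q$ to $b_Q$. Substitute them for the corresponding subpaths of the paths $Q$.

Every vertex of the resulting paths outside the substituted parts lies in $A\setminus B$, so the paths are still disjoint. Every edge outside those parts has an end in $A\setminus B$, so by~\eqref{eq:old} the paths lie in $H$.
\end{proof}

Next we contract $G^+$. Let $D_0$ be the set of non-terminals in $D$, and let $g\colon D_0\to[m]$ be a map. Put two vertices of $D_0$ in the same \emph{class} if they have the same value of $g$ and belong to the same sets among $X_1,\dots,X_k$. Obtain $G_g$ from $G^+$ by contracting each class to one vertex. This vertex belongs to $X_j$ exactly when the members of its class do.

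\begin{lemma}\label{lem:contract}
Let $\mathcal G$ be the family of maps $D_0\to[m]$ from Proposition~\ref{prop:hash}. Then $G^+$ has a solution if and only if $G_g$ has a solution for some $g\in\mathcal G$. Moreover, no $G_g$ contains a subdivision of $K_h$, where $h=2^km+2p+q+m+2$.
\end{lemma}

\begin{proof}
Take a solution in $G^+$ with the fewest vertices, and choose its witnesses. Suppose that some piece contains three vertices $a,b,c$ of $D$ in this order. Replacing the subpath from $a$ to $c$ by the edge $ac$ removes $b$ and keeps all terminals and witnesses, a contradiction. So each piece has at most two vertices of $D$, and the solution has at most $m$. Some $g\in\mathcal G$ is injective on those that lie in $D_0$. The contraction then identifies no two vertices of the solution, so its image is a solution in $G_g$.

Conversely, take a solution in some $G_g$. For each of its edges choose an edge of $G^+$ that is mapped to it. A contracted vertex on the solution is internal to one path, so exactly two chosen edges meet its class. Their ends in the class are equal or adjacent, because $D$ is a clique in $G^+$. Joining these ends where necessary gives disjoint paths in $G^+$ between the required terminals. Each path still meets its sets $X_j$, since membership in $X_j$ is constant on a class.

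Finally, a vertex outside $D$ has degree at most $q+m$ in $G_g$. The other vertices of $G_g$ are at most $2^km$ contracted classes and at most $2p$ terminals. A subdivision of $K_h$ would need $h>2^km+2p$ vertices of degree at least $h-1>q+m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
By Proposition~\ref{prop:unbr}, it suffices to achieve time $\Oh(n^5)$ when $G$ is $(q,m)$-unbreakable. Test whether $G$ has a $K_t$ minor. If it has none, then it has no subdivision of $K_t$, and we apply Lemma~\ref{lem:sparse} to $G$. Otherwise, by Lemmas~\ref{lem:complete} and~\ref{lem:contract}, $G$ has a solution exactly when one of the $\Oh(\log n)$ graphs $G_g$ does. We apply Lemma~\ref{lem:sparse} to each of them. Both cases take time $\Oh(n^3\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Apply Proposition~\ref{prop:hash} to the set of colors, obtaining maps $\gamma\colon[n]\to[k]$. A family of paths contains at least $k$ colors exactly when, for one of these maps, it meets all the sets
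\[
X_j=\{v\in V(G):\gamma(c(v))=j\},\qquad j\in[k].
\]
Run the algorithm of Theorem~\ref{thm:sets} for every $\gamma$ and every $\alpha\colon[k]\to[p]$. For fixed $k$ and $p$ this decides the problem in time $\Oh(n^5\log n)$. To find the paths, delete edges one at a time as long as the answer stays positive. The remaining edges form the required paths.
\end{proof}

\section{Conclusion}\label{sec:concl}

The natural common strengthening of Theorems~\ref{thm:sign} and~\ref{thm:pairs} would find \emph{shortest} $k$-colored disjoint paths for $p$ prescribed pairs in time $2^kn^{g(p)}$. We have proved this only for $p\le2$. For three pairs we do not know whether the length can be minimized in time $f(k)\,n^{\Oh(1)}$.

A second question is whether Theorem~\ref{thm:pairs} can be made uniform with running time $f(p)\,2^{\Oh(k)}n^{\Oh(1)}$. This would require replacing the two logical meta-theorems by direct arguments.

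Finally, our algorithm that minimizes the length is randomized. The question of~\cite{FGKSS} whether a shortest $k$-colored path can be found in deterministic fixed-parameter time is not answered here.

\end{document}
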